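\documentclass[pra,tightenlines,secnumarabic,eqsecnum,12pt]{revtex4}
\usepackage{amsmath,amssymb}
\def\tr{\mathop{\rm tr}\nolimits}
\def\R{{\cal R}}
\def\Lag{{\cal L}}

\begin{document}

\title{I-concurrence, tangle, and entanglement of formation for orthogonally invariant states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The two-qudit states invariant under $O\otimes O$, with $O$ real orthogonal, form a two-parameter family that contains the isotropic and Werner states. Vollbrecht and Werner [Phys.\ Rev.\ A {\bf 64}, 062307 (2001)] found the entanglement of formation on part of this family and left one triangle of states undetermined. We derive closed formulae for the I-concurrence and tangle on that triangle in every dimension $d\ge3$. We also show that the entanglement of formation there is the convex hull of the entropy of an explicit Schmidt vector with three distinct entries if and only if $d=3$ or $d\ge15$. In the other dimensions five distinct entries suffice.
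\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The entanglement of a bipartite pure state $|\Psi\rangle$ is determined by the spectrum of its marginal $\rho_A$. Three standard ways to quantify it are the I-concurrence \cite{Rungta2001}, the tangle, and the entropy of entanglement:
\begin{equation}
C(\Psi)=\sqrt{2(1-\tr\rho_A^2)}\;,\qquad
\tau(\Psi)=C^2(\Psi)\;,\qquad
E(\Psi)=-\tr\rho_A\ln\rho_A\;.
\end{equation}
We write $\nu$ for any one of them and shorten ``I-concurrence'' to ``concurrence.'' The {\em convex roof\/} $\nu(\rho)$ is the least average of $\nu$ over the pure-state ensembles that realize $\rho$. All three roofs are entanglement monotones \cite{Vidal2000,RC}, and the roof of $E$ is the entanglement of formation $E_f$ \cite{Bennett1996}.

Wootters evaluated the concurrence and $E_f$ for two qubits \cite{Wootters1998}. In higher dimensions most exact results rest on symmetry. Terhal and Vollbrecht expressed $E_f$ for isotropic states as the convex hull of an explicit function \cite{TV}, and Fei and Li-Jost confirmed the conjectured form of that hull \cite{Fei2006}. Rungta and Caves obtained the concurrence and tangle of the same states \cite{RC}. The corresponding results for Werner states are in Refs.~\cite{VW,Chen2006}. Other solved cases include rotationally invariant states of a qubit and a qudit \cite{Manne2008} and the concurrence of axisymmetric states \cite{Eltschka2015}. Recent work on isotropic states addresses their asymptotic entanglement cost \cite{Fang2026}; here we consider single copies only.

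Isotropic and Werner states are two lines in the plane of {\em orthogonally invariant\/} states. For $d=3$ this plane consists of all rotationally invariant states of two spin-1 particles. Vollbrecht and Werner \cite{VW} observed that the optimal decompositions on the two lines can be reused in two adjoining regions, and Girard and Gour \cite{GG} extended this to other convex roofs. Both papers leave a third region, called C, undetermined. The asymptotic relative entropy of entanglement with respect to states with positive partial transpose is known there \cite{Audenaert2002}, but to our knowledge the concurrence, tangle, and entanglement of formation are not.

The purpose of this paper is to treat that region. We first reduce the problem to one extremization over pure states (Sec.~\ref{sec:properties}). We then find the tangle and concurrence in closed form, Eq.~(\ref{eq:main}), which contains the result of Rungta and Caves as a boundary case (Sec.~\ref{sec:tangle}). Finally we solve the extremization for the entanglement of formation, with the result stated in Sec.~\ref{sec:Eresults}.

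\section{Properties of orthogonally invariant states}
\label{sec:properties}

\subsection{Orthogonally invariant states}

Throughout, $d\ge3$ and $n\equiv d-2$. Let $|\Psi^+\rangle=\sum_j|jj\rangle/\sqrt d$ and $|\Psi^-\rangle=(|12\rangle-|21\rangle)/\sqrt2$, and let $\Pi_-$ project onto the antisymmetric subspace. To any state $\rho$ we assign
\begin{equation}
F=\langle\Psi^+|\rho|\Psi^+\rangle\;,\qquad a=\tr\rho\,\Pi_-\;,\qquad \sigma=1-F-a\;.
\end{equation}
For each point of the triangle $F,a,\sigma\ge0$ there is exactly one state $\rho_{F,a}$ that commutes with $O\otimes O$ for all real orthogonal $O$.

We identify the pure state $\sum M_{jk}|jk\rangle$ with the matrix $M=S+A$, where $S$ is symmetric and $A$ is antisymmetric. The Schmidt coefficients are the singular values of $M$, and
\begin{equation}
dF=|\tr M|^2\;,\qquad a=\|A\|^2\;,
\end{equation}
in the Hilbert-Schmidt norm.

The twirling argument of Refs.~\cite{TV,VW} gives
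\begin{equation}
\nu(\rho_{F,a})=\min\Biggl\{\sum_jp_j\nu(\Psi_j)\Biggm|\sum_jp_jF(\Psi_j)=F,\ \sum_jp_ja(\Psi_j)=a\Biggr\}\;.
\label{eq:roof}
\end{equation}
It also gives $\nu(\rho)\ge\nu(\rho_{F,a})$ for every state $\rho$ with parameters $F$ and $a$.

We use the following known facts. For isotropic states, the roof $\nu_I(F)$ vanishes for $F\le1/d$. For $F\ge1/d$ it is the convex hull of the values of $\nu$ on the Schmidt vectors $(\gamma,\delta,\ldots,\delta)$ with $\gamma\ge\delta$ and $\gamma+(d-1)\delta=\sqrt{dF}$ \cite{TV,RC}. For Werner states, the roof $\nu_W(a)$ vanishes for $a\le1/2$. For $a\ge1/2$ it is the value of $\nu$ on a pure state of Schmidt rank at most two with concurrence $2a-1$ \cite{VW,Chen2006}. Both functions are nondecreasing, and
\begin{equation}
\nu(\rho_{F,a})\ge\max\{\nu_I(F),\nu_W(a)\}\;.
\label{eq:old}
\end{equation}
Equality holds outside the triangle
\begin{equation}
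\R=\bigl\{(F,a)\bigm| dF\ge2(1-a),\ \ 2(d-1)a\ge d(1-F),\ \ \sigma\ge0\bigr\}\;,
\end{equation}
which is region C \cite{VW,GG}. Its vertices are the separable point $(1/d,1/2)$ and the points $(1,0)$ and $(0,1)$ of $\Psi^+$ and $\Psi^-$. In the order of the three inequalities, we call its sides the {\em Werner edge}, the {\em isotropic edge}, and the {\em outer edge}.

\subsection{Three-level states}

Let
\begin{equation}
K(m,k)=\begin{pmatrix}m&-ik\\ ik&m\end{pmatrix}\;,
\end{equation}
with eigenvalues $m\pm k$. A {\em three-level state\/} is a normalized matrix $K(m,k)\oplus rI_n$ with $r\ge0$ and $0\le m-r\le k$. Such a matrix has $\sqrt{dF}=2m+nr$, $a=2k^2$, and $\sigma=2n(m-r)^2/d$. Solving these equations gives
\begin{equation}
m=\sqrt{F\over d}+\sqrt{n\sigma\over2d}\;,\qquad
k=\sqrt{a\over2}\;,\qquad
r=\sqrt{F\over d}-\sqrt{2\sigma\over nd}\;.
\label{eq:mkr}
\end{equation}
There is thus exactly one three-level state for each point of $\R$. Its Schmidt vector is $(m+k,|m-k|,r,\ldots,r)$, and we denote its entanglement by $\nu_0(F,a)$. On the Werner edge, $r=0$ and the concurrence is $2a-1$. On the isotropic edge, $r=m-k$. The three-level states therefore include the known optimal states on both edges.

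\subsection{Reduction to a single extremization}
\label{sec:reduction}

We use the Legendre-transform description of convex roofs, as in Ref.~\cite{Guhne2007}. For $\alpha,\beta\ge0$, define on pure states
\begin{equation}
\Lag=\nu-\alpha|\tr M|^2-\beta a\;.
\end{equation}
Let $\cal F$ be a compact set of pure states that contains the three-level states. We claim the following.

{\em If for all $\alpha,\beta>0$ the minimum of $\Lag$ over pure states is attained in $\cal F$, then for $(F,a)\in\R$ the ensembles in Eq.~(\ref{eq:roof}) may be restricted to $\cal F$.}

By continuity, the hypothesis extends to $\alpha,\beta\ge0$. Let $g(F,a)$ be the restricted minimum. It is convex and satisfies the bound~(\ref{eq:old}), with equality on the Werner and isotropic edges. If we start at an interior point of $\R$ and lower either $F$ or $a$, we reach one of those edges at a point where $g$ is no larger. A supporting plane of $g$ at the interior point therefore has nonnegative slopes. This plane lies below $\nu$ on $\cal F$, so by hypothesis it lies below $\nu$ on all pure states. Hence $\nu(\rho_{F,a})=g(F,a)$ in the interior of $\R$. Both sides are lower semicontinuous and convex on a polygon, hence continuous \cite{Rockafellar}, and the equality extends to the boundary.

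One more simplification applies to all three measures. By Takagi's factorization \cite{Horn}, some unitary $U$ makes $USU^T$ diagonal and nonnegative. The map $M\to UMU^T$ preserves $a$ and the Schmidt coefficients. It cannot lower $F$, since $|\tr S|$ is at most the trace norm of $S$. In minimizing $\Lag$ we may therefore assume
\begin{equation}
S={\rm diag}(s_1,\ldots,s_d)\;,\qquad s_j\ge0\;.
\label{eq:takagi}
\end{equation}

\section{Tangle and concurrence of orthogonally invariant states}
\label{sec:tangle}

\subsection{The extremization}

Tangle and concurrence are decreasing functions of the purity $P=\tr(M^\dagger M)^2$. We show that every pure state can be replaced by a three-level state without lowering $F$, $a$, or $P$.

Assume Eq.~(\ref{eq:takagi}), with $s_1\ge\cdots\ge s_d$. The matrix $M^T=S-A$ has the same purity as $M$, so the terms odd in $A$ cancel, leaving
\begin{equation}
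P=\sum_js_j^4+\tr(A^\dagger A)^2+2\sum_{i\ne j}\Bigl[(s_i^2+s_j^2)|A_{ij}|^2-s_is_j\,{\rm Re}\,A_{ij}^2\Bigr]\;.
\end{equation}
The nonzero singular values of an antisymmetric matrix come in equal pairs, so $\tr(A^\dagger A)^2\le a^2/2$. It follows that
\begin{align}
P&\le\sum_js_j^4+{a^2\over2}+2a(s_1^2+s_1s_2+s_2^2)\nonumber\\
&=2m^4+12m^2k^2+2k^4+\sum_{j\ge3}s_j^4\;,
\label{eq:Pbound}
\end{align}
where $m=(s_1+s_2)/2$ and $2k^2=a+(s_1-s_2)^2/2$. The last expression is the purity of $K(m,k)\oplus{\rm diag}(s_3,\ldots,s_d)$. This matrix has the same trace and norm as $M$, and its value of $a$ is no smaller.

Next we need an elementary fact, whose case $\ell=1$ is the extremization of Ref.~\cite{RC}. Let $x_1=\cdots=x_\ell\ge\cdots\ge x_d\ge0$, with $\ell<d$. Then there is a vector with $\ell$ entries $y\ge x_1$ and $d-\ell$ entries $z\in[0,y]$ that has the same sum of squares as $x$, and whose sum and sum of fourth powers are no smaller.

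To see this, choose $y\ge z$ to match both the sum and the sum of squares. The Cauchy-Schwarz inequality gives $y\ge x_1$. If $z\ge0$, the polynomial $(x-z)^2(x-y)(x+y+2z)$ is nonpositive at every $x_j$, vanishes at $y$ and $z$, and has no cubic term. Summing it over the two vectors gives the inequality for fourth powers. If $z<0$, use instead $z=0$ and the larger value $y=(\sum x_j^2/\ell)^{1/2}$. The sum then increases, and $\sum x_j^4\le x_1^2\sum x_j^2\le\ell y^4$.

Apply this fact with $\ell=2$ to $(m,m,s_3,\ldots,s_d)$, keeping $k$ fixed. Since $m$ does not decrease, Eq.~(\ref{eq:Pbound}) shows that the purity does not decrease. We obtain $K(m,k)\oplus rI_n$ with $m\ge r\ge0$. If $m-r\le k$, this is a three-level state.

Otherwise, apply the fact with $\ell=1$ to $(m+k,m-k,r,\ldots,r)$. The new entries satisfy $y\ge m+k$, and hence $z\le m-k$. They are the eigenvalues of a three-level state on the isotropic edge, whose value $a=(y-z)^2/2$ is at least $2k^2$.

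By Sec.~\ref{sec:reduction}, the tangle and concurrence on $\R$ are therefore the convex hulls of $\tau_0$ and $C_0=\sqrt{\tau_0}$.

\subsection{The convex hull}

We work in the interior of $\R$, with the coordinates
\begin{equation}
u=1-F\;,\qquad \zeta={2(d-1)a-du\over nu}\;.
\label{eq:zeta}
\end{equation}
The coordinate $\zeta$ labels the rays from the vertex $\Psi^+$. It is 0 on the isotropic edge and 1 on the outer edge.

The three-level state is $\sqrt{F/d}\,I+\sqrt u\,X$, where $X$ is traceless and Hermitian. The eigenvalues of $X$ are $n\xi\pm\kappa$ and, with multiplicity $n$, $-2\xi$, where $\xi^2=(1-\zeta)/[4d(d-1)]$ and $\kappa^2=(d+n\zeta)/[4(d-1)]$. Expanding the fourth power gives
\begin{equation}
\tau_0={2\over d}\Bigl[d-1-u\bigl(4F+2B\sqrt{Fu}+Du\bigr)\Bigr]\;,
\label{eq:tau0}
\end{equation}
with $B=2\sqrt d\tr X^3$ and $D=d\tr X^4-1$. Explicitly,
\begin{equation}
B=n(2+\zeta)\sqrt{1-\zeta\over d-1}\;,\qquad
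D={2n^2-n(n-1)\zeta^2\over2(d-1)}\;.
\label{eq:BD}
\end{equation}

On the isotropic edge the hull is formed by a straight line through the point $\Psi^+$ \cite{RC}. We construct such a line on each ray and then prove that the resulting surface is convex.

\subsubsection{Tangent lines}

Put $\epsilon=0$ for the tangle and $\epsilon=1$ for the concurrence, and define
\begin{equation}
\chi(\lambda)=(\lambda-4)\Bigl(\lambda-D-{\epsilon\lambda^2\over4(d-1)}\Bigr)-B^2\;.
\end{equation}
Substituting Eq.~(\ref{eq:BD}) gives
\begin{equation}
{4(d-1)\over\lambda}\,\chi=
\begin{cases}\Omega+4(d-1)\lambda-4d^2\;,&\epsilon=0,\\ \Omega-(2d-\lambda)^2\;,&\epsilon=1,\end{cases}
\label{eq:chi}
\end{equation}
where
\begin{equation}
\Omega=\zeta^2\Bigl[2n(n-1)+{4n(d+n\zeta)\over\lambda}\Bigr]\;.
\end{equation}
For $0<\zeta<1$ we have $\chi(4)<0<\chi(2d)$. Since $\chi$ is either a quadratic or a cubic with negative leading coefficient, it has exactly one root $\lambda(\zeta)$ in $(4,2d)$, and $\chi'>0$ there. Using the appropriate root for each measure, set
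\begin{gather}
\tau_1={2\over d}(d-1-\lambda u)\;,\qquad
C_1=\sqrt{2\over d(d-1)}\Bigl(d-1-{\lambda u\over2}\Bigr)\;,
\label{eq:nu1}\\
F_*(\zeta)={B^2\over B^2+(\lambda-4)^2}\;.
\label{eq:Fstar}
\end{gather}
Because $\chi(\lambda)=0$, each of the differences $\tau_0-\tau_1$ and $C_0^2-C_1^2$ equals
\begin{equation}
{2u\over d(\lambda-4)}\Bigl[(\lambda-4)\sqrt F-B\sqrt u\Bigr]^2\;.
\end{equation}
For $\epsilon=1$, differentiation gives $\chi'=(\lambda-4)[1-\lambda u_*/(2d-2)]/u_*$, with $u_*=1-F_*$. Thus $C_1>0$ at $F=F_*$. In both cases, then, $\nu_1\le\nu_0$, with equality on the {\em contact curve\/} $F=F_*(\zeta)$.

The contact curve lies inside $\R$. Indeed, $r>0$ is equivalent to $F/u>(1-\zeta)/(d-1)$, and this holds at $F_*$ because $\lambda-4<2n$. As $\zeta\to0$, Eq.~(\ref{eq:chi}) gives
\begin{equation}
(\lambda,F_*)\to
\begin{cases}\bigl(d^2/(d-1),\,4(d-1)/d^2\bigr)\;,&\text{tangle},\\ (2d,\,1/d)\;,&\text{concurrence}.\end{cases}
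\label{eq:limits}
\end{equation}

\subsubsection{Convexity of $\nu_1$}

By Eq.~(\ref{eq:chi}), the root satisfies $\lambda+G(\zeta,\lambda)={\rm const}$, where $G=\Omega/[4(d-1)]$ for the tangle and $G=\sqrt\Omega$ for the concurrence. The condition $\chi'>0$ means that $1+\partial_\lambda G>0$. Since $\partial_\zeta G>0$, we have $\lambda'(\zeta)<0$.

Now $\sqrt\Omega$ is the Euclidean norm of a vector whose components are nonnegative multiples of $\zeta$, $\zeta\lambda^{-1/2}$, and $\zeta^{3/2}\lambda^{-1/2}$. Along a line on which $\zeta$ rises and $\lambda$ falls, each component is a product of positive, increasing, convex functions. Hence $G$ is convex along such lines, and in particular along the tangent to the graph of $\lambda(\zeta)$. Differentiating the equation for the root twice gives $(1+\partial_\lambda G)\lambda''\le0$.

Thus $\lambda(\zeta)$ is concave. Both $u$ and $u\zeta$ are affine in $(F,a)$, so $u\lambda(\zeta)$ is concave in $(F,a)$, and $\nu_1$ is convex. On the contact curve, $\nu_0-\nu_1$ attains its minimum. There the two functions have the same gradient, and the Hessian of $\nu_0$ is positive semidefinite.

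\subsubsection{Convexity of $\nu_0$ for $F<F_*$}

We now use the rays from the other vertex, $\Psi^-$. Put $w=1/(1-a)$ and $t=F/(1-a)$, so that $t$ labels a ray and $w$ increases toward $\Psi^-$. The Hessian of a function $f$ in $(F,a)$ is positive semidefinite if and only if that of $wf$ in $(w,t)$ is, because these are two sections of one homogeneous function of degree one.

From $P=2m^4+6m^2a+a^2/2+nr^4$ we find
\begin{equation}
w^2\tau_0=w^2+2wL(t)+Q(t)\;,\qquad
L=1-{3\over d}\Bigl(\sqrt{2t}+\sqrt{n(1-t)}\Bigr)^2\;.
\end{equation}
The form of $Q$ is not needed; what matters is that $L''>0$. Let $V=Q-L^2$. The Hessians of $w\tau_0$ and $wC_0$ are positive semidefinite exactly when the respective matrices
\begin{equation}
\begin{pmatrix}2Q&-Q'\\-Q'&2wL''+Q''\end{pmatrix}\;,\qquad
\begin{pmatrix}V&V'/2\\V'/2&(w+L)L''+V''/2\end{pmatrix}
\label{eq:hess}
\end{equation}
are. The first is a rescaled Hessian of $w+2L+Q/w$. For the second, put $H=w+L$ and $g=wC_0=\sqrt{H^2+V}$. The second variation of $g$ is
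\begin{equation}
g^3\,\delta^2g=V\,\delta H^2-HV'\,\delta H\,\delta t+\Bigl[g^2\bigl(HL''+\tfrac12V''\bigr)-\tfrac14V'^2\Bigr]\delta t^2\;,
\end{equation}
and the criterion follows by completing the square, or by inspection if $V\le0$.

Both matrices in Eq.~(\ref{eq:hess}) increase with $w$. Therefore, if the Hessian of $\nu_0$ is positive semidefinite at one point, it is positive semidefinite on the whole segment from that point toward $\Psi^-$.

Take a point with $F<F_*(\zeta)$ and move directly away from $\Psi^-$. If the ray meets the contact curve, we are done. If not, it reaches the isotropic edge at a value $F>1/d$ that is at most the limit of $F_*$ in Eq.~(\ref{eq:limits}). This can happen only for the tangle, with $F\le4(d-1)/d^2$.

In that range, the restriction $\tau_0|_{\zeta=0}$ equals the isotropic tangle and so is convex in $F$ \cite{RC}. Moreover, $B^2\propto4-3\zeta^2-\zeta^3$ and $D$ both have local maxima at $\zeta=0$. Hence Eq.~(\ref{eq:tau0}) satisfies $\tau_0\ge\tau_0|_{\zeta=0}$ at fixed $F$, for small $\zeta$ of either sign. The Hessian of $\tau_0$ is thus positive semidefinite at the end of the ray, and therefore at the starting point.

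\subsection{Results}
\label{sec:results}

\subsubsection{Two qudits}

Consider the function equal to $\nu_0$ for $F\le F_*$ and to $\nu_1$ for $F\ge F_*$. It is continuously differentiable, and it is made of two analytic pieces with positive semidefinite Hessians joined along an analytic curve. It is therefore convex. It lies below $\nu_0$, and for $F>F_*$ its value is attained by mixing $\Psi^+$ with the contact state on the same ray. Hence it is the convex hull of $\nu_0$.

For every $d\ge3$ and every interior point of $\R$, we conclude that
\begin{equation}
\tau(\rho_{F,a})=\begin{cases}\tau_0\;,&F\le F_*,\\ \tau_1\;,&F\ge F_*,\end{cases}
\qquad
C(\rho_{F,a})=\begin{cases}\sqrt{\tau_0}\;,&F\le F_*,\\ C_1\;,&F\ge F_*.\end{cases}
\label{eq:main}
\end{equation}
Here $\tau_0$, $\tau_1$, $C_1$, and $F_*$ are given by Eqs.~(\ref{eq:zeta})--(\ref{eq:BD}), (\ref{eq:nu1}), and (\ref{eq:Fstar}). For the tangle,
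\begin{equation}
\lambda=\tfrac12\Bigl(4+D+\sqrt{(D-4)^2+4B^2}\Bigr)\;.
\end{equation}
For the concurrence, $\lambda$ is the middle root of the cubic
\begin{equation}
\lambda(2d-\lambda)^2=2n\zeta^2\bigl[(n-1)\lambda+2d+2n\zeta\bigr]\;.
\end{equation}
Boundary values follow by continuity, and Eq.~(\ref{eq:limits}) recovers the isotropic formulae of Ref.~\cite{RC}. An optimal decomposition consists of the $O\otimes O$ orbit of one three-level state, together with $\Psi^+$ when $F>F_*$.

The outer edge consists of mixtures of $\Psi^+$ and the antisymmetric Werner state. There
\begin{equation}
\tau_0={2(d-1)\over d}F^2+{4(d-3)\over d}Fa+a^2\;,\qquad a=1-F\;.
\end{equation}
Along this edge, $\tau_0$ is convex for $d\le10$ and concave otherwise, while $\sqrt{\tau_0}$ is convex for $d\le9$ and concave otherwise. The tangle and concurrence equal these functions in the convex cases. In the concave cases they interpolate linearly between the endpoint values.

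\subsubsection{Two qutrits}

For $d=3$ we have $\zeta=4a/u-3$, $D=1/2$, and $B^2=(1-\zeta)(2+\zeta)^2/2$. The root for the tangle is $\lambda=(9+\sqrt{49+16B^2})/4$, and the cubic for the concurrence is $\lambda(6-\lambda)^2=4\zeta^2(3+\zeta)$.

As an example, mix the states of total spin 0 and total spin 1 with equal weights, so that $F=a=1/2$. The concurrence is $\sqrt{7/12}\approx0.76$, whereas the bound~(\ref{eq:old}) gives only $\sqrt3/6\approx0.29$.

\section{Entanglement of formation of orthogonally invariant states}
\label{sec:eof}

The entropy is not a function of the purity, so it requires a separate extremization. The stationarity condition involves the odd function $h(t)=t\ln t^2$. Hellmund \cite{Hellmund2013} minimized the entropy of a real vector with zero sum by comparing the solutions built from the three real roots of $h(t)=\theta$. We adapt that idea to matrices.

\subsection{Pairs of roots}
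\label{sec:pairs}

The function $h$ decreases on $(-1/e,1/e)$ and increases elsewhere. A {\em pair\/} is a solution of $h(p)=h(q)\equiv\theta$ with $p>q$, $p\ge|q|$, and $|q|<1$. There is one pair for each $q\in(-1,1/e)$, and it has $p>1/e$. Put $m=(p+q)/2$ and $W=p^2+q^2$. Summing the identity $d(th-t^2)=2h\,dt$ over $t=p,q$ gives
\begin{equation}
dW=2m\,d\theta-2\theta\,dm\;.
\label{eq:dW}
\end{equation}

For $|q|<1/e$ we can use $\theta\in(-2/e,2/e)$ as the parameter. Then
\begin{equation}
m'(\theta)={1\over2}\Bigl({1\over h'(p)}+{1\over h'(q)}\Bigr)\;,\qquad h'(t)=2+\ln t^2\;,
\end{equation}
where $1/h'(0)$ is read as 0. For $\theta>0$, both terms decrease strictly with $\theta$. For $\theta<0$, put $v=\ln(p/q)>0$. The pair equation gives $\ln(pq)=-v\coth(v/2)$, and substitution yields
\begin{equation}
{1\over2m'}-2={\cosh v-1-v^2/2\over(v/2)\sinh v-\cosh v+1}
={\sum_{j\ge2}v^{2j}/(2j)!\over\sum_{j\ge2}(j-1)\,v^{2j}/(2j)!}\;.
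\end{equation}
The reciprocal of the right side is a weighted mean of $j-1$, which increases strictly from 1 to $\infty$ with $v$. Therefore $m'$ {\em increases strictly from $1/6$ to $1/4$ on $(-2/e,0]$ and decreases strictly on $[0,2/e)$.}

By Eq.~(\ref{eq:dW}), $W'=2(m-\theta m')$ then increases from $8/(3e)$ to 1 on $(-2/e,0]$. For $\theta\le0$, with $\phi\equiv\theta+2/e$, integration gives
\begin{equation}
m\ge{1\over e}+{\phi\over6}\;,\qquad W\ge{2\over e^2}+{8\phi\over3e}\;,\qquad W\ge1+\theta\;.
\label{eq:pairbounds}
\end{equation}

For $\theta>0$, the equation $h(t)=\theta$ has one positive root $t_+>1$, and $t_+^2\ge1+\theta$ because $2t\ln t\le t^2-1$ for $t\ge1$. If there are two distinct negative roots $t_1$ and $t_2$, their moduli form the pair with parameter $-\theta$. Hence
\begin{equation}
t_+^2+t_1^2+t_2^2\ge2\;.
\label{eq:three}
\end{equation}

\subsection{The extremization}
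\label{sec:Eext}

Fix $\alpha,\beta>0$ and take $\nu=E$. The three-level state $\Psi^-$ has $\Lag=\ln2-\beta$. If this is the minimum, there is nothing to prove. Suppose then that $\Lag_{\min}<\ln2-\beta$, and take a minimizer that satisfies Eq.~(\ref{eq:takagi}).

The entropy is continuously differentiable in $M$, even at singular matrices. This is because it is the trace of the $C^1$ function $-\frac12t^2\ln t^2$ of the Hermitian matrix with off-diagonal blocks $M$ and $M^\dagger$. The Lagrange condition is
\begin{equation}
M\ln(M^\dagger M)+\mu M=\beta S-\alpha(\tr M)I\;.
\end{equation}
Taking the inner product with $M$ shows that $\mu=\Lag_{\min}+\beta$. We now multiply $M$ by $e^{\mu/2}$ and keep the same symbols. The result is
\begin{equation}
M\ln(M^\dagger M)=\beta S-xI\equiv T\;,\qquad x=\alpha\tr M\ge0\;,\qquad \|M\|^2=e^\mu<2\;.
\label{eq:stat}
\end{equation}

\subsubsection{Block structure}

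The matrix $T$ is real and diagonal. Computing $T^\dagger T$ and $TT^\dagger$ shows that $T^2$ is the same function of $M^\dagger M$ as it is of $MM^\dagger$. Hence $M$ commutes with $T^2$ and splits into blocks on which $|T|$ is a constant $\theta$. We consider the blocks one at a time.

If $\theta=0$, the singular values of the block are 0 or 1. Since $\|M\|^2<2$, the block has rank at most one.

If $\theta>0$, write $T=\theta Z$, where $Z$ is diagonal with entries $\pm1$. The matrix $M^\dagger T$ is Hermitian by Eq.~(\ref{eq:stat}). Hence $Y=ZM$ is Hermitian, and $h(Y)=\theta I$. There are two cases.
\begin{itemize}
\item[(i)] If $Z=\pm I$, the block is Hermitian and its symmetric part is a multiple of $I$. A real orthogonal change of basis makes it a direct sum of matrices $K(m,k)$ and scalars.
\item[(ii)] If $Z\ne\pm I$, then $Y$ has a positive diagonal entry $(x+\theta)/\beta$, so $t_+$ is an eigenvalue of $Y$. Since $\|M\|^2<2$, this eigenvalue is simple, and by Eq.~(\ref{eq:three}) all the other eigenvalues are equal. The block of $M$ is then a real multiple of $Z$ plus a matrix of rank one.
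\end{itemize}

In case (ii), and when $\theta=0$, the part $bc^T$ of rank at most one has a diagonal symmetric part. If $bc^T\ne0$, the range of $bc^T+cb^T$ is the span of $b$ and $c$, so these vectors are supported on at most two coordinates. The block is thus diagonal, apart from one $2\times2$ submatrix with diagonal entries $s_i,s_j$ and off-diagonal entries $\pm\kappa$.

Replace this submatrix by $K(m,k)$, with $m=(s_i+s_j)/2$ and $k^2=|\kappa|^2+(s_i-s_j)^2/4$. The trace and norm are unchanged, and $a$ does not decrease. The modulus of the determinant changes from $|s_is_j+\kappa^2|$ to $\bigl|s_is_j-|\kappa|^2\bigr|$, so the entropy does not increase.

Some minimizer is therefore a direct sum of matrices $K(m,k)$, with $m\ge0$ and $k>0$, and scalars $r\ge0$. Its scalars are all equal. Otherwise two of them could be made the eigenvalues of a new block $K$, which would raise $a$ at fixed trace and entropy. Applied to this minimizer, Eq.~(\ref{eq:stat}) says that the eigenvalues $p,q=m\pm k$ of each $K$ form a pair, with
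\begin{equation}
\beta m-\theta=x=\beta r-h(r)\;.
\label{eq:match}
\end{equation}

\subsubsection{Stability}

We have $-\alpha(\tr M')^2\le x^2/\alpha-2x\tr M'$ for Hermitian $M'$, with equality at $M'=M$. It follows that under variations of the pairs at fixed total norm, $M$ minimizes the sum over pairs of
\begin{equation}
J(p,q)=p^2-ph(p)+q^2-qh(q)+{\beta\over2}(p+q)^2-2x(p+q)\;.
\end{equation}
By Eq.~(\ref{eq:match}), each pair is a critical point of $J$. Half the second variation is
\begin{equation}
{\beta\over2}(\delta p+\delta q)^2-h'(p)\,\delta p^2-h'(q)\,\delta q^2\;.
\label{eq:second}
\end{equation}
Call a pair {\em unstable\/} if this is negative in some direction; when $q=0$ we vary only $p$. The direction can always be chosen so that the norm changes to first order. Two unstable pairs would give a plane of variations on which $\sum J$ has a strict local maximum, and the norm constraint would leave a curve through $M$ in that plane. Hence at most one pair is unstable.

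If $q\le-1/e$, the direction $(1,-1)$ shows instability. If $0<|q|<1/e$, the determinant of the form~(\ref{eq:second}) is $h'(p)h'(q)(1-\beta m')$, which is negative when $\beta m'<1$. If $q=0$, the pair is unstable when $\beta<4$, which is again the condition $\beta m'<1$.

Every pair that is not unstable therefore has $|q|<1/e$ and $\beta m'(\theta)\ge1$. By Sec.~\ref{sec:pairs}, this confines $\theta$ to an interval on which $\beta m-\theta$ is strictly increasing, and the interval is empty if $\beta<4$. By Eq.~(\ref{eq:match}), all such pairs are identical.

The minimum of $\Lag$ is thus always attained at a normalized matrix of the form
\begin{equation}
K(m_1,k_1)\oplus K(m_2,k_2)^{\oplus j}\oplus rI_{n-2j}\;,\qquad 0\le j\le n/2\;,
\label{eq:five}
\end{equation}
with nonnegative parameters.

If $d=3$ or $\beta<4$, there is at most one pair. With no pair, the state is $\Psi^+$. With one pair, we must have $q\le r\le p$, since otherwise exchanging $r$ with $p$ or $q$ would raise $a$. Convexity of $h$ on $[0,\infty)$ then gives $h(r)\le\theta$, so $m\ge r$ by Eq.~(\ref{eq:match}). Hence, for $d=3$ or $\beta<4$, a three-level state minimizes $\Lag$. By continuity this also holds at $\beta=4$.

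\subsection{Dimension fifteen and above}
\label{sec:large}

Let $d\ge15$. We show that every pure state satisfies
\begin{equation}
E\ge F\ln d+(1-F)\ln2-4\sigma\;.
\label{eq:plane}
\end{equation}
This is the statement $\Lag\ge\ln2-4$ for $\beta=4$ and $\alpha=[4+\ln(d/2)]/d$. It is an equality at $\Psi^+$ and $\Psi^-$.

Suppose it fails. Then some three-level state with $k>0$ is a minimizer and satisfies Eqs.~(\ref{eq:stat}) and (\ref{eq:match}), with $W+nr^2<2$. We derive a contradiction for each sign of $\theta$.

First let $\theta\le0$. Since $h(r)\ge-2/e$, Eqs.~(\ref{eq:match}) and (\ref{eq:pairbounds}) give $r\ge m-\phi/4\ge1/e-\phi/12>0$. With $n\ge13$,
\begin{equation}
W+nr^2\ge{2\over e^2}+{8\phi\over3e}+13\Bigl({1\over e^2}-{\phi\over6e}\Bigr)\ge{15\over e^2}>2\;.
\end{equation}

Now let $\theta>0$, and put $y=-q\in(0,1)$ and $\omega=2m-\theta$. The pair equation gives
\begin{equation}
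\theta={2py\ln(p/y)\over p+y}\le p-y\;,
\end{equation}
so $\omega\ge0$. Consider $\Delta=2-W-2m\omega$ as a function of $y$. It vanishes at $y=0$ and at $y=1$, where $p=1$. By Eq.~(\ref{eq:dW}),
\begin{equation}
{d\Delta\over dy}=-4\omega{dm\over dy}={4\omega\,[2+\ln(py)]\over h'(p)}\;.
\end{equation}
The product $py$ increases for $y<1/e$ and exceeds $1/e$ thereafter. So $\Delta$ first decreases and then increases, and therefore $\Delta\le0$.

On the other hand, $2m+\omega=x=\alpha(2m+nr)$. With $\gamma=1/\alpha$, this gives
\begin{equation}
(nr)^2=\bigl[2m(\gamma-1)+\gamma\omega\bigr]^2\ge4\gamma(\gamma-1)\,2m\omega\;.
\end{equation}
For $d\ge15$, the ratio $\gamma/\sqrt d$ increases with $d$ and exceeds $0.64$. Hence $2\gamma-1>\sqrt d$, and $4\gamma(\gamma-1)>n$. It follows that $nr^2\ge2m\omega\ge2-W$, again a contradiction. This proves Eq.~(\ref{eq:plane}).

Finally take any $\alpha>0$ and $\beta\ge4$. Equation~(\ref{eq:plane}) bounds $\Lag$ below by an affine function of $(F,a)$, which is exact at $\Psi^+$ and $\Psi^-$. Its value at the remaining vertex $(0,0)$ is $\ln2-4\ge\ln2-\beta$. So $\Psi^+$ or $\Psi^-$ is a minimizer. For $d\ge15$, a three-level state therefore minimizes $\Lag$ for all $\alpha,\beta>0$.

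\subsection{Results}
\label{sec:Eresults}

Combining Secs.~\ref{sec:reduction}, \ref{sec:Eext}, and \ref{sec:large}, we obtain the following.

{\em For $d=3$ and for $d\ge15$, the entanglement of formation $E_f(\rho_{F,a})$ on $\R$ is the largest convex function bounded above by
\begin{equation}
E_0=-(m+k)^2\ln(m+k)^2-(m-k)^2\ln(m-k)^2-nr^2\ln r^2\;,
\label{eq:E0}
\end{equation}
with $m$, $k$, and $r$ given by Eq.~(\ref{eq:mkr}). For every $d\ge3$, it is given by Eq.~(\ref{eq:roof}) restricted to the states~(\ref{eq:five}), which have at most five distinct Schmidt coefficients.}

For $d\ge15$, Eq.~(\ref{eq:plane}) also gives the closed form $E_f(\rho_{F,1-F})=F\ln d+(1-F)\ln2$ on the outer edge.

It remains to show that Eq.~(\ref{eq:E0}) does not suffice for $4\le d\le14$. Consider the states proportional to $K(1,k)^{\oplus j}\oplus I_{d-2j}$. They lie on the outer edge, with $a/(1-a)=ck^2$ and $c=2j/d$. For $j=1$ they are the three-level states. Their entropy satisfies
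\begin{equation}
\ln d-E=(1-a)\bigl[c\,\Xi(k)-(1+ck^2)\ln(1+ck^2)\bigr]\;,
\label{eq:edge}
\end{equation}
where $\Xi(k)=\frac12\sum_\pm(1\pm k)^2\ln(1\pm k)^2$. For $k\le1$, $\Xi=3k^2-k^4/6-\cdots$, with all further Taylor coefficients negative. For small $a$, therefore,
\begin{equation}
E=\ln d-2a+\Bigl({1\over2}+{d\over12j}\Bigr)a^2+O(a^3)\;.
\label{eq:expand}
\end{equation}

For $j=1$ and $d\le14$, we claim that $E>\ln d-2a$ for all $0<a\le1$. At $a=1$ this is the inequality $\ln(d/2)<2$. For $a<1$, put $z=k^2$. The quantity $c^{-1}(1+cz)\ln(1+cz)$ increases strictly with $c$, and $c\ge1/7>e^{-2}$. By Eq.~(\ref{eq:edge}), it is enough to show that
\begin{equation}
\Xi\le2z+(e^2+z)\ln(1+z/e^2)\;.
\label{eq:Xi}
\end{equation}
The right side is at least $3z$, which settles $z\le1$. For $z\ge1$,
\begin{equation}
\Xi(k)=(z+1)\ln z+z\,\Xi(1/k)\le(z+1)\ln z+3\;.
\end{equation}
The right side of Eq.~(\ref{eq:Xi}) minus this bound is nonnegative at $z=1$. Its derivative is $\ln(1+e^2/z)-1/z\ge[\ln(1+e^2)-1]/z>0$, which proves the claim.

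On the outer edge, then, $E_0$ is strictly convex near $a=0$ and lies strictly above its tangent at $a=0$. It therefore coincides with its convex hull for small $a$. By Eq.~(\ref{eq:expand}), the states with $j=2$, which exist for $d\ge4$, have smaller entropy at the same $F$ and $a$. Hence {\em the convex hull of $E_0$ equals $E_f$ throughout $\R$ if and only if $d=3$ or $d\ge15$.}

\section{Conclusion}
\label{sec:conc}

Together with the results of Refs.~\cite{VW,GG} outside $\R$, Eq.~(\ref{eq:main}) gives the tangle and concurrence of every orthogonally invariant state. Section~\ref{sec:Eresults} does the same for the entanglement of formation, in the convex-hull form that Terhal and Vollbrecht obtained for isotropic states. Since twirling cannot increase a convex roof, these results are also the best possible lower bounds for an arbitrary state when only $F$ and $a$ are known.

Rungta and Caves remarked on the close resemblance between the tangle and the entanglement of formation of isotropic states. For $d=3$ and $d\ge15$, part of that resemblance extends to the whole plane, since one family of pure states suffices for both measures. For $4\le d\le14$ it does not. Near $\Psi^+$, the purity is largest when the antisymmetric weight is concentrated in one $2\times2$ block, whereas the entropy is lowered by spreading that weight over several blocks.

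We have not found the convex hull of Eq.~(\ref{eq:E0}) in closed form in the interior of $\R$. For $4\le d\le14$, a minimization over $j$ and two real parameters also remains before the hull is taken.

\end{document}
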